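# Message passing for weighted vertex covers: equal weights are the hardest case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warning propagation solves the vertex-cover problem on random graphs of average degree $c<e$ when all vertices cost the same. We prove that the condition on the costs can be dropped. For every vector of positive weights fixed before the graph is drawn, a weighted version of the algorithm returns an exactly optimal cover in $O(N\ln N)$ operations, with probability arbitrarily close to one. The same holds on random $(r+1)$-uniform hypergraphs for $c<e/r$. The proof shows that, at every connectivity and in every iteration, the weighted messages oscillate no more than the unweighted ones. If the weights have a macroscopic spread, the algorithm remains exact strictly beyond the threshold.

## I. Introduction

A vertex cover (VC) of a graph is a set of vertices which meets every edge. Finding a cover of least total cost is NP-hard, and so is the hypergraph version, known as hitting set. In applications such as placing monitors in a network, the costs vary from site to site and need not follow any convenient distribution.

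For equal costs the typical case on sparse random graphs is well understood below average degree $e$. There the replica-symmetric solution [1] is exact, because leaf removal eliminates almost the whole graph [2,3]. Weigt and Zhou [4] turned this solution into a message-passing algorithm, warning propagation (WP) with decimation. They argued, and checked numerically, that it finds minimum covers for $c<e$. Its relaxation time is $1/\ln(1/W(c))$, where $W$ is the Lambert function. For hyperedges of size $r+1$ the corresponding threshold is $e/r$ [5].

With weights, the leaf-removal rule is wrong, since the neighbor of a leaf may be expensive. Gamarnik, Nowicki and Swirszcz [6] showed that the limiting optimum can be computed if a twice-iterated map on distributions has a unique fixed point. They verified this for exponential weights and $c\le2e$. For those weights, Sanghavi and Shah [7] showed that message passing is optimal up to a factor $1-o(1)$. Gamarnik, Goldberg and Weber [8] gave approximation schemes for exponential weights and certain mixtures of exponentials on graphs of bounded degree. These results depend on the form of the distribution. For unrestricted weights we know of no earlier guarantee beyond the percolation point $c=1$.

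We show that WP is exact for **all** weights throughout $c<e/r$, and that the relaxation time of Ref. [4] is the worst possible. We also show that spreading the weights strictly raises the threshold.

Several ingredients are borrowed. The link between messages and linear programming is due, for graphs, to Sanghavi, Shah and Willsky [9]. Bug proliferation is used as in Refs. [4,10], and counting influential paths with a linear operator is in the spirit of Ref. [11]. Following finitely many updates by a subcritical cascade was done for finite message alphabets in Ref. [12]. Conditioning on cycles [13] and random tie-breaking are standard. The new ingredients are bounds which hold uniformly in the weights, and a path argument which makes real-valued messages converge exactly.

Section II defines the model, and Sec. III gives the algorithm and the main theorem. Section IV analyzes the messages on a random tree, Sec. V transfers the analysis to single samples, and Sec. VI concludes.

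## II. The model

**Definitions:** Consider a hypergraph with vertices $i=1,\dots,N$ and weights $w_i>0$. A *minimum VC* is a set of least total weight among those meeting every edge. In the random hypergraph $G_r(N,c)$, each set of $r+1$ vertices is an edge independently with probability $c\,r!/N^r$.

Thus $r=1$ gives the random graph of average degree $c$. Throughout,
$$\gamma=rc,\qquad We^W=\gamma ,$$
so that $W<1$ exactly when $\gamma<e$. The weights are arbitrary and may depend on $N$, but they are fixed before the edges are drawn.

**Definition:** A weight distribution is *$\eta$-spread* if, for some $w_*>0$, each of the events $w\le w_*$ and $w\ge(1+\eta)w_*$ has probability at least $\eta$. A weight vector is $\eta$-spread if its empirical distribution is.

Additions and comparisons of real numbers count as single operations.

## III. Warning propagation with weights

### A. The equations

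Each edge $f$ sends a warning $u_{f\to i}\ge0$ to each of its vertices. Starting from $u^0=0$, we update in parallel:
$$z^t_{j\to f}=\Big(w_j-\sum_{g\ni j,\ g\ne f}u^t_{g\to j}\Big)_+,\qquad u^{t+1}_{f\to i}=\min_{j\in f\setminus i}z^t_{j\to f}.\tag{1}$$
Here $x_+=\max(x,0)$ and $\min\emptyset=\infty$. These are the min-sum equations. For graphs with unit weights they reduce to the WP of Ref. [4]. The update reverses order, so
$$u^0\le u^2\le u^4\le\dots\le u^3\le u^1 .\tag{2}$$

Put $h_i^t=w_i-\sum_{f\ni i}u^t_{f\to i}$. We call $i$ *decided* at time $t$ if $h_i^t$ and $h_i^{t+1}$ are both negative (covered) or both positive (uncovered). The next lemma extends a theorem of Ref. [9] to hypergraphs.

**Lemma 1.** *On any finite hypergraph with nonempty edges, let $x$ minimize $\sum_iw_ix_i$ subject to $x\ge0$ and $\sum_{i\in f}x_i\ge1$ for all $f$. Then $x_i=1$ at vertices decided as covered, and $x_i=0$ at vertices decided as uncovered. In particular, if all vertices are decided, the covered ones form a minimum VC.*

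*Proof.* Let $y\ge0$ be an optimal dual solution, so that $\sum_{f\ni j}y_f\le w_j$. By complementary slackness, this is an equality when $x_j>0$, and $y_f>0$ implies $\sum_{j\in f}x_j=1$. We prove by induction:

1. If $t$ is even and $x_i<1$, then $u^t_{f\to i}\le y_f$.
2. If $t$ is odd and $x_i>0$, then $u^t_{f\to i}\ge y_f$.

The case $t=0$ is trivial. In the second claim we may assume $y_f>0$. Then every $j\in f\setminus i$ has $x_j<1$, and the first claim gives $z^{t-1}_{j\to f}\ge w_j-\sum_{g\ni j,g\ne f}y_g\ge y_f$. In the first claim, some $j\in f\setminus i$ has $x_j>0$, and the second claim gives $z^{t-1}_{j\to f}\le(w_j-\sum_{g\ni j,g\ne f}y_g)_+=y_f$.

Summing over $f\ni i$, we see that $x_i<1$ forces $h_i^t\ge0$ at even times, and $x_i>0$ forces $h_i^t\le0$ at odd times. Finally, $x_i\le1$ by optimality. ∎

### B. The algorithm

A *cycle of length two* is a pair of edges sharing at least two vertices. A *cycle of length $n\ge3$* is a cyclic sequence of $n$ edges in which consecutive edges share exactly one vertex, these $n$ vertices are distinct, and there are no other intersections. The algorithm has two parameters, $L\ge2$ and $T$.

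1. Replace $w_i$ by $w_i+\varepsilon\omega_i$, with independent $\omega_i$ uniform on $[0,1]$ and $\varepsilon$ infinitesimal. That is, compute with pairs $(w_i,\omega_i)$ in lexicographic order.
2. Find the union $F$ of all edges lying on cycles of length at most $L$.
3. For each $F_1\subseteq F$ which meets every edge contained in $F$, form a *branch*: delete the edges meeting $F_1$, and remove the vertices of $F$ from the remaining edges.
4. In each branch, iterate Eq. (1) up to time $T+1$. If some vertex outside $F$ is undecided, report failure. Otherwise add the covered vertices to $F_1$.
5. Return the lightest of the resulting covers.

No decimation is needed. By Lemma 1, any returned cover is optimal for all small $\varepsilon>0$, and hence for the original weights.

**Theorem 1.** *Fix $r\ge1$.*

*(a) Let $\gamma<e$, $\tau>1/\ln(1/W)$ and $\alpha>0$. There are constants $L$, $C$ and $N_0$ with the following property. For every $N\ge N_0$ and every $w\in(0,\infty)^N$, with probability at least $1-\alpha$, the algorithm with $T=\lceil\tau\ln N\rceil$ returns a minimum VC of $G_r(N,c)$ within $CN\ln N$ operations.*

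*(b) For every $\eta>0$ there is $\gamma_\eta>e$ such that the same conclusion holds, with a suitable $\tau$, for each $\gamma<\gamma_\eta$ and all $\eta$-spread weight vectors.*

If $L$ grows sufficiently slowly with $N$, the success probability tends to one, at the price of an arbitrarily slowly growing factor in the running time.

## IV. The cavity tree

### A. Comparison with equal weights

Locally, $G_r(N,c)$ looks like the following *Poisson tree*. Each vertex has a Poisson($c$) number of child edges, and each edge has $r$ child vertices. We give the vertices independent weights with an arbitrary common law on $(0,\infty)$.

Call a bounded, nonincreasing, right-continuous function $A$ on $[0,\infty)$ with limit zero a *tail*. Let $S_A$ be the sum of the points of a Poisson process on $(0,\infty)$ with $A(x)$ expected points above $x$.

Let $u^t$ be the warning sent by an edge to its parent, and put $A_t(x)=c\,\mathbb P(u^t>x)$. The total warning which a vertex receives from below is $S_t=S_{A_t}$. By Eq. (1),
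$$A_0=0,\qquad A_{t+1}(x)=c\,\mathbb P(S_t<w-x)^r ,\tag{3}$$
with $w$ independent of $S_t$.

For unit weights, $rA_t=a_t$ on $[0,1)$, where
$$a_0=0,\qquad a_{t+1}=\gamma e^{-a_t}.$$
The gaps $\delta_t=|a_{t+1}-a_t|$ are nonincreasing by Eq. (2). They tend to zero exactly when $\gamma\le e$ [2]. For $\gamma<e$, linearizing at the fixed point $W$ gives $\delta_t=O(W^t)$.

**Theorem 2.** *For all $r$, $c$, $t$ and every weight law,*
$$r\sup_x|A_{t+1}(x)-A_t(x)|\le\delta_t,\qquad r\sup_s|\mathbb P(S_{t+1}<s)-\mathbb P(S_t<s)|\le\delta_t .\tag{4}$$
*Equal weights give equality in the first bound.*

The idea is to control the difference and the ratio of consecutive tails together. For $0\le a<b$, say that tails $A\le B$ are *dominated by* $(a,b)$ if
$$r(B-A)\le b-a\qquad\text{and}\qquad bA\ge aB .$$

**Lemma 2.** *Let $A\le B$ be dominated by $(a,b)$, where $ae^{-a}\le be^{-b}$. For an independent real random variable $\xi$, put $p=\mathbb P(S_A<\xi)$ and $q=\mathbb P(S_B<\xi)$. Then*
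$$q\ge e^{-(b-a)/r}p,\qquad p^r-q^r\le e^{-a}-e^{-b}.\tag{5}$$

*Proof.* Domination implies
$$A\ge(B-b/r)_++\frac ab\min(B,b/r).$$
Lowering $A$ increases $p$, so we may assume equality.

Let $R=S_{(B-b/r)_+}$, and let $Y_1,Y_2,\ldots\ge0$ be independent with $\mathbb P(Y_k>x)=\min(rB(x)/b,1)$. Then $S_A$ and $S_B$ both have the form $R+Y_1+\dots+Y_M$ with independent ingredients. They differ only in the mean of the Poisson variable $M$, which is $a/r$ and $b/r$ respectively.

Split $p=p_0+p_1$ into the contributions of $M=0$ and $M\ge1$, and set $\theta=e^{-(b-a)/r}$. Raising the mean multiplies $\mathbb P(M=n)$ by $\theta(b/a)^n$, and by hypothesis $b/a\ge\theta^{-r}$. Hence
$$q\ge\theta\,(p_0+\theta^{-r}p_1)\ge\theta p .$$
This also holds for $a=0$, where $p_1=0$.

Now expand the $r$th power of the middle expression. Every term containing $p_1$ is at least the corresponding term of $(p_0+p_1)^r$. Since $p_0\le e^{-a/r}$,
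$$p^r-q^r\le(1-\theta^r)p_0^r\le e^{-a}-e^{-b}.\qquad∎$$

*Proof of Theorem 2.* Arrange $A_t,A_{t+1}$ as $A\le B$, and $a_t,a_{t+1}$ as $a<b$. We show by induction that the hypotheses of Lemma 2 hold. They do for $t=0$, where $A=0$ and $(a,b)=(0,\gamma)$.

Take $\xi=w-x$. The next tails are $cq^r\le cp^r$, and the next numbers are $a'=\gamma e^{-b}$ and $b'=\gamma e^{-a}$. Equation (5) says precisely that these tails are dominated by $(a',b')$. Moreover, $a'e^{-a'}\le b'e^{-b'}$ is equivalent to $b'-a'\le\ln(b'/a')=b-a$, that is, to $\delta_{t+1}\le\delta_t$.

This proves the first bound in Eq. (4). For the second, take $\xi=s$ and use $p-q\le1-\theta\le\delta_t/r$. ∎

For $\gamma\le e$, the even and odd limits in Eq. (2) therefore have the same law, and so they agree almost surely. Any other initialization lies between $u^t$ and $u^{t+1}$ after $t+1$ steps, and has the same limit. In particular, the uniqueness condition of Ref. [6] holds for every weight law when $c\le e$.

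### B. Bug proliferation and stability

Let $\gamma\le e$, and let $S$ be the limit of $S_t$. Write
$$Z=w-S,\qquad Q(x)=\mathbb P(Z>x),\qquad A=cQ^r,$$
so that $S=S_A$. With weights, a bug is a warning which has crossed some level $x$. Its spread is described by the linearization of Eq. (3), which up to sign is the positive operator
$$(K\phi)(x)=\gamma\,Q(x)^{r-1}\,\mathbb E[\phi(Z-x);\,Z>x],\qquad x\ge0 .$$
Put $R=S_{(A-W/r)_+}$ and $\kappa=\mathbb P(R<w)$, with $R$ independent of $w$.

**Lemma 3.** *If $0<\sigma\le1$ and $\sigma\ge W\sqrt\kappa$, then $\|K^n1\|_\infty\le e\,\sigma^{n-2}$ for all $n\ge0$.*

*Proof.* Let $\phi=\min(rA/W,1)$, and let $Y_k\ge0$ be independent with $\mathbb P(Y_k>x)=\phi(x)$. We may write $S=R+Y_1+\dots+Y_M$, with $M$ Poisson of mean $W/r$.

Fix $x$ and put $\chi_n=\mathbb P(R+Y_1+\dots+Y_n<w-x)$. Then $Q(x)=\mathbb E\chi_M=p_0+p_1$, where $p_0=e^{-W/r}\chi_0$ is the contribution of $M=0$. Since $W\le1$, we have $\mathbb P(M=n-1)\ge r\,\mathbb P(M=n)$ for $n\ge1$. Thus $\mathbb E\chi_{M+1}\ge rp_1$, and
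$$\mathbb E[\phi(Z-x);Z>x]=\mathbb P(S<w-x<S+Y_{M+1})\le\mathbb E\chi_M-\mathbb E\chi_{M+1}\le p_0-(r-1)p_1 .$$

This number and $r-1$ copies of $Q(x)$ have arithmetic mean at most $p_0$. Their product is therefore at most $p_0^r$, which gives
$$K\phi(x)\le\gamma e^{-W}\chi_0^r\le W\kappa .$$
Also $K\phi\le K1=rA$. The two bounds together give $K\phi\le W\phi$, and then
$$K^2\phi\le\min(WK\phi,\ W\kappa K1)\le W\kappa\min(W,rA)=W^2\kappa\,\phi .$$
The claim follows from $K1=rA\le\gamma\phi$. ∎

The choice $\sigma=W$ is always allowed. For $r=1$ it is the bug multiplication factor found in Ref. [4] for equal weights.

### C. Spread weights are strictly more stable

**Lemma 4.** *Let $\gamma=e$. There is $\kappa_0=\kappa_0(r,\eta)\in(0,1)$ such that $\kappa\le\kappa_0$ for every atomless $\eta$-spread law.*

*Proof.* Here $W=1$ and $c=e/r$. Put
$$\zeta=\eta\,ce^{-c}(\eta e^{-c}/2)^r,\qquad\beta=\zeta/10<\eta/2 .$$
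Choose $s$ with $\mathbb P(w\le s)=\beta$, so that $0<s<w_*$. Set $x=\beta s$ and $a=rA(x)=eQ(x)^r$. Let $D$ be the number of child edges of the root. The following events are disjoint, and each implies $Z>x$.

- No incoming warning exceeds $x$, while $w>s$ and $D+1\le1/\beta$. By Markov's inequality and $c+1<4$, this has probability at least $e^{-a/r}-5\beta$.
- We have $w\ge(1+\eta)w_*$ and $D=1$, and the $r$ children are leaves with weights in $(s,w_*]$. This has probability at least $\zeta$.

Hence
$$a\ge e\,(e^{-a/r}+\zeta/2)^r\ge e^{1-a}+e(\zeta/2)^r .$$
Since $a-e^{1-a}\le2(a-1)_+$, we obtain $a-1\ge(\zeta/2)^r$.

The number of points above $x$ in the sum $R$ is thus Poisson with mean at least $(\zeta/2)^r/r$. If this number is at least $1/\beta$ and $w\le s$, then $R\ge w$. That event has probability bounded below in terms of $r$ and $\eta$ alone. ∎

## V. From the tree to single samples

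Convergence on the tree still allows a small fraction of undecided vertices in a sample. To remove them all, we count the walks along which one warning can influence another.

### A. Open walks

Fix an even time $t\ge2$. A *walk* is a sequence $v_0,f_1,v_1,\dots,f_n,v_n$ in which $v_{j-1}\ne v_j$ both belong to $f_j$, and $f_j\ne f_{j+1}$. It is a *path* if each $f_j$ with $j\ge2$ meets the earlier edges only in $v_{j-1}$. The *inner vertices* of a path are all vertices of its edges except $v_0$ and $v_n$.

The messages entering a walk from the side define
$$U_j=\min_{k\in f_j\setminus\{v_{j-1},v_j\}}z^t_{k\to f_j},\qquad Z_j^+=w_{v_j}-\sum_{g\ni v_j,\ g\ne f_j,f_{j+1}}u^t_{g\to v_j}.$$
Define $Z_j^-$ in the same way with $u^{t+1}$.

**Definition:** The walk is *open* if there are real numbers $x_1,\dots,x_n$ with
$$0\le x_j\le U_j\quad(j\le n),\qquad Z_j^-\le x_j+x_{j+1}\le Z_j^+\quad(j<n).\tag{6}$$

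Every segment of an open walk is open. Let $\pi(\ell,t)$ be the probability that a path of $\ell$ edges is open when its inner vertices are the roots of independent Poisson trees.

**Lemma 5.** *Let $\gamma\le e$, let the weight law be atomless, and let $\sigma$ be as in Lemma 3. Then*
$$\gamma^\ell\pi(\ell,t)\le2e^5\ell\,\sigma^{\ell-7}+\ell^3\gamma^\ell\delta_t .$$

*Proof.* First replace all side messages by their limits. The constraints become $x_j+x_{j+1}=Z_j$, where the $Z_j$ are independent copies of $Z$. The solutions form a closed interval in the parameter $x_1\ge0$. If it is nonempty, then at its left endpoint some $x_k$ equals $0$ or $U_k$.

Fix one of these at most $2\ell$ possibilities, and condition on $U_k$. The constraints on the two sides of $k$ are then independent. Let $\psi_n(x)$ be the probability that $n$ successive steps from the value $x$ satisfy them. Since $Z$ is atomless,
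$$\psi_0=1,\qquad\psi_n(x)=\mathbb E[(Q^{r-1}\psi_{n-1})(Z-x);\,Z>x].$$
It follows that $\gamma^nQ^{r-1}\psi_n=K^nQ^{r-1}\le K^n1$. For $n\ge1$ we get
$$\gamma^n\psi_n\le\gamma\|K^{n-1}1\|_\infty\le e^2\sigma^{n-3},$$
and the last bound also holds for $n=0$. The two sides have $\ell-1$ steps in total, which gives the first term.

Now consider finite $t$. In the variables $(-1)^jx_j$, the system (6) confines each variable and each consecutive difference to a nonempty interval. Propagate the attainable interval from left to right. This shows that the system is solvable exactly when, for each $i<j$, the bounds at $i$ and $j$ are compatible with the summed bounds on the differences between them.

These are $\ell(\ell-1)$ inequalities. Each says that a sum of at most $\ell+1$ independent terms, of the forms $U_j$, $Z_j^+$ and $-Z_j^-$, is nonnegative. Passing to the limit can only decrease each term. By Theorem 2, it changes the distribution function of each term by at most $\delta_t$. So a given inequality holds at time $t$ but fails in the limit with probability at most $(\ell+1)\delta_t$. This gives the second term. ∎

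We now obtain the only property of the tree needed below: there are $\rho<1$, $\ell$ and $t$, not depending on the atomless weight law, such that
$$\gamma^\ell\pi(\ell,t)\le\tfrac12\rho^\ell .\tag{7}$$

*For $\gamma<e$,* any $\rho\in(W,1)$ will do. Take $\sigma=W$, choose $\ell$ large, and then choose $t$ large.

*For $\eta$-spread laws,* start at $\gamma=e$ with $\sigma=\sqrt{\kappa_0}$ and $\rho\in(\sigma,1)$. Choose $\ell$ and $t$ so that Eq. (7) holds with $1/4$ in place of $1/2$. The event of being open depends on $t+1$ generations of at most $r\ell$ trees. Raising $c$ by a small $\Delta$ changes their law by $O(\Delta)$ in total variation, uniformly in the weight law. Hence Eq. (7) persists on an interval $e\le\gamma<\gamma'$, where $\gamma'>e$ depends only on $r$ and $\eta$.

### B. Open walks in the random hypergraph

For now let $\varepsilon>0$ in step 1 be a real number. By symmetry, we may assign the given weights to the vertices by a uniformly random permutation. The perturbed weight of a vertex then has an atomless law, which we use on the tree. If the vector is $\eta$-spread, this law is $\eta/2$-spread for small $\varepsilon$.

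Openness in a branch refers to the messages of that branch. Paths and cycles always refer to the original edges.

**Lemma 6.** *Assume Eq. (7), fix $L$, and let $m=O(\ln N)$ be a multiple of $\ell$. Except with probability $N\rho^m+C_0\rho^L$, every open walk in every branch is a path with fewer than $m$ edges. This holds for all large $N$, uniformly in the weights and in $\varepsilon$, and $C_0$ depends only on $\gamma,\rho,\ell$.*

*Proof.* **Reduction to paths and cycles.** An edge which survives in a branch is not contained in $F$, so it lies on no cycle of length at most $L$.

Suppose an open walk violates the claim. Either its first $m$ edges form a path, or there is a first edge $f_{s+1}$, with $s<m$, which contains a vertex of the earlier edges other than $v_s$.

In the second case, $f_{s+1}$ is a new edge, because it contains $v_s$ and differs from $f_s$. It shares at most one vertex with each earlier edge, because it lies on no cycle of length two. Let $f_i$ be the last earlier edge which it meets outside $v_s$. Then $f_i,\dots,f_{s+1}$ is a cycle of some length $n$ with $L<n\le m$. Its segment $f_{i+1},\dots,f_s$ is an open path of $n-2$ edges.

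**Exploration.** Condition on the presence of a specified path or cycle $\Pi$ with at most $m$ edges. Mark on it $b$ consecutive blocks of $\ell$ edges. We treat the blocks in turn.

From the inner vertices of a block, explore the hypergraph without the edges of $\Pi$, breadth first to depth $t+L+2$. Test potential edges one at a time, and reveal the weights. A vertex is *seen* if it belongs to $\Pi$ or to an edge found so far. Abort the block if its exploration reaches $N^{1/8}$ vertices, or finds an edge containing a seen vertex other than the one being processed. In the latter case, skip the at most $r$ later blocks whose inner vertices this edge touches.

At all times only $n'=O(N^{1/8}\ln N)$ vertices are seen. At each processed vertex, conditionally on the past:

- An edge which causes an abort is found with probability $O(n'/N)$.
- The number of edges to unseen vertices is within $O(n'/N)$ of Poisson($c$) in total variation.
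- Sampling a weight without replacement differs from independent sampling by $O(n'/N)$.

The corresponding Poisson trees, cut at the same depth, have bounded expected size. Therefore each unskipped block can be coupled to independent Poisson trees so that, with conditional probability $1-o(1)$, its exploration is completed and agrees with them.

**Closed blocks.** Call a block *closed* if its exploration is completed and the resulting forest makes it non-open.

Suppose no edge of $\Pi$ lies on a cycle of length at most $L$. Then a completed exploration contains no vertex of $F$ in its generations $0,\dots,t+1$, since otherwise it would have found that short cycle. So the side messages of the block, in every branch, are those of the forest. An open walk therefore cannot traverse a closed block.

Put $\bar\pi=(\rho/\gamma)^\ell$, so that $\pi(\ell,t)\le\bar\pi/2$. We claim that, given any history, the probability that none of $b$ remaining unskipped blocks is closed is at most $\bar\pi^b$. This is trivial if $\bar\pi\ge1$. Otherwise it follows by induction on $b$. A failed coupling uses up at most $r+1$ blocks, so for large $N$ the probability is at most
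$$\tfrac12\bar\pi\cdot\bar\pi^{b-1}+o(1)\,\bar\pi^{b-r-1}\le\bar\pi^b .$$

**Counting.** Each step of a path offers at most $N^r/(r-1)!$ choices, each present with probability $c\,r!/N^r$. So the expected number of paths with $m$ edges is at most $N\gamma^m$. Likewise, the expected number of rooted, directed cycles of length $n$ is at most $\gamma^n$. The failure probability is at most
$$N\gamma^m\bar\pi^{m/\ell}+\sum_{n>L}\gamma^n\bar\pi^{\lfloor(n-2)/\ell\rfloor}\le N\rho^m+C_0\rho^L .\qquad∎$$

### C. Exact convergence and running time

*Proof of Theorem 1.* Equation (7) is available in both parts, using $\eta/2$ in part (b). Arrange that $\tau\ln(1/\rho)>1$, by the choice of $\rho$ in (a) and of $\tau$ in (b). Let $m$ be the largest multiple of $\ell$ with $t+m\le T$. Then $N\rho^m\to0$.

Assume the conclusion of Lemma 6, and fix a branch. Edges reduced to a single vertex send the constant warning $\infty$ from time one on. All other warnings are finite.

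**The warnings converge.** For $\lambda\in[0,1]$, apply $m$ updates to the initial condition $(1-\lambda)u^t+\lambda u^{t+1}$. By monotonicity, all iterates stay between $u^t$ and $u^{t+1}$.

Unfold a finite warning of the last iterate. Either it is zero, or it equals the weight of a minimizing vertex minus the positive warnings which that vertex received from its other edges one step earlier. These warnings are finite, and we unfold them in turn.

Each chain of positive warnings met in this way follows a walk, and their values $x_j$ satisfy Eq. (6). The walk is therefore open, and has fewer than $m$ edges. So the unfolding ends before it reaches the initial condition, and the final warning is an integer combination of weights.

As a function of $\lambda$, this warning is continuous and takes countably many values. It is therefore constant. Comparing $\lambda=0$ with $\lambda=1$ gives $u^{t+m}=u^{t+m+1}$.

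**There are no ties.** Open walks are paths, so the unfolding of $u^{t+m}_{f\to i}$ never returns to $i$. Hence $h_i^{t+m}$ is either $-\infty$, or $w_i$ minus an integer combination of the other weights. Given the permutation, the perturbed weights have a joint density, so almost surely no such expression vanishes. Thus all vertices are decided.

**Infinitesimal $\varepsilon$.** For each fixed realization, the run with a sufficiently small real $\varepsilon$ makes the same comparisons as the lexicographic run. Our bounds are uniform in $\varepsilon$, so they apply to that run too. Choose $L$ with $C_0\rho^L<\alpha/2$.

**Cost.** For fixed $L$, the expected size of $F$ is bounded. Enumerating short walks finds $F$ in expected time $O(N)$. One update in any branch costs $O(N+\sum_id_i^2)$, where $d_i$ are the original degrees, and this has expectation $O(N)$. There are at most $2^{|F|}$ branches. By Markov's inequality, for a suitable $C$ the total cost exceeds $CN\ln N$ with probability less than $\alpha/4$. ∎

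### D. Sharpness and an example

In this subsection $r=1$.

**The threshold $e$ is optimal for the iteration (1).** Take unit weights. For $c>e$, leaf removal leaves an extensive core of minimum degree at least two [2,3].

Suppose leaf removal covers $j$ because of a leaf $k$. By induction along the removal order, $k$ sends 1 to $j$ at all odd times, and $j$ sends 0 to its other neighbors at all even times. By induction on time, all warnings inside the core are then 0 at even times and 1 at odd times. So at a core vertex $h_i^t$ alternates between $1$ and a value at most $-1$. No core vertex is ever decided, and infinitesimal perturbations do not change this.

**The weights must not be adapted to the graph.** Let $w_i$ be the degree of $i$ on the giant component, which is non-bipartite with high probability for $c>1$. There $x\equiv1/2$ and $y\equiv1$ are optimal in Lemma 1. Complementary slackness forces $x_i+x_j=1$ on every edge, so this primal optimum is unique. Hence Eq. (1) decides no vertex of that component.

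**Exponential weights.** For independent weights with density $e^{-w}$, Eq. (3) gives $A_t(x)=b_te^{-x}$ with $b_{t+1}=ce^{-b_t/2}$, as in Ref. [6]. For $c<2e$, the $b_t$ converge to $b=2W(c/2)$, and the laws of $S_t$ converge in total variation. Moreover,
$$K\phi(x)=be^{-x}\int_0^\infty\phi(y)e^{-y}\,dy$$
has rank one and eigenvalue $b/2<1$. The proof of Lemma 5 therefore gives Eq. (7), and the rest of the argument applies to independent weights. Thus for $c<2e$ the algorithm finds the exact optimum, where Ref. [7] obtained it up to a factor $1-o(1)$.

## VI. Conclusion

The threshold and the relaxation time found by Weigt and Zhou for unweighted warning propagation are worst-case values over all weights. Below $c=e/r$, logarithmically many updates, combined with conditioning on the few short cycles, give an exactly optimal cover for any costs chosen independently of the hypergraph. Any macroscopic spread of the costs moves the threshold strictly upward.

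Several questions remain. Our bound on $\gamma_\eta-e$ is very small, while the exponential example shows that the true gain can be large. At $\gamma=e$ we proved convergence on the tree for all weights, but exact solvability only for spread weights. Finally, Lemma 2 uses the independence of the large and small points of a Poisson process, so other degree distributions will need a different comparison.
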